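\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,fullpage,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\Ru}{\mathit{Ru}}

\title{The Third Homology of the Thompson and Rudvalis Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the categorical central extensions of the sporadic simple groups of Thompson and Rudvalis. We find that the third homology of $\Th$ is cyclic of order $24$, that of $\Ru$ is $\ZZ/2\times\ZZ/4$, and that of the double cover $2.\Ru$ is $\ZZ/4\times\ZZ/8$. This settles three cases left open by Johnson-Freyd and Treumann. For both groups, we construct the decisive cohomology class from a pair of mutually dual extensions. We show that the class of order $3$ on $\Th$ comes neither from Chern classes nor from the Monster, and that it transgresses to the exceptional triple cover of $G_2(3)$.
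\end{abstract}
\maketitle

\section{Introduction}
The sporadic groups of Thompson and Rudvalis both have an unusually small representation. The group $\Th$ acts in dimension $248$ and lies inside $E_8(3)$ \cite{Thompson76}. The double cover of $\Ru$ acts in dimension $28$ \cite{ConwayWales73} and lies inside $E_7(5)$ \cite{GriessRyba94}, \cite{KMR00}. Each has since acquired a moonshine of its own. For $\Ru$ this is due to Duncan \cite{Duncan06}. For $\Th$, Harvey and Rayhaun \cite{HarveyRayhaun16} recognised the character degrees
$$248,\quad 27000,\quad 85995,\quad 1707264,\quad\dots$$
in the coefficients of a modular form of weight one half, and the module they predicted was shown to exist by Griffin and Mertens \cite{GriffinMertens16}. Some of its McKay--Thompson series have non-trivial multiplier systems. Experience with the Monster suggests looking for the origin of such multipliers in
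$$H^3(G;U(1))\,\cong\,H^4(G;\ZZ)\,\cong\,\Hom(H_3(G;\ZZ),U(1)).$$
The same group classifies the categorical central extensions
$$1\longrightarrow \mathbb BU(1)\longrightarrow\mathcal G\longrightarrow G\longrightarrow1,$$
see \cite{BaezLauda04}, and is thus the analogue, one degree higher, of the Schur multiplier.

The Schur multipliers of the sporadic groups are recorded in \cite{ATLAS85}. Our knowledge of their third homology is much more recent. Dutour Sikiri\'c and Ellis treated the Mathieu groups \cite{DutourEllis09}, Johnson-Freyd showed that the moonshine anomaly of the Monster has order $24$ \cite{JohnsonFreyd19}, and Johnson-Freyd and Treumann determined $H_3$ for most sporadic groups and their covers \cite{JFT19}. Among the open entries of their table are $\Th$, $\Ru$ and $2.\Ru$. For $\Th$ they found the $2$-part to be $\ZZ/8$, but could not compute the $3$-part. We will prove that
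$$
H_3(\Th;\ZZ)\cong\ZZ/24,\qquad H_3(\Ru;\ZZ)\cong\ZZ/2\times\ZZ/4,\qquad H_3(2.\Ru;\ZZ)\cong\ZZ/4\times\ZZ/8.
$$
These are Theorems \ref{thm:Th}, \ref{thm:Ru} and \ref{thm:2Ru}.

\medskip
The lower bounds in \cite{JFT19} are supplied by characteristic classes of representations and by the moonshine anomaly. We will need a different source of cocycles. Let $X$ be an extension of a group $Y$ by an abelian group $V$, with class $e$, and let $\nu$ be the class of an extension of $Y$ by the Pontryagin dual of $V$. A trivialisation of $e\cup\nu$ then determines a categorical extension of $X$. This mechanism is familiar from the Morita theory of pointed fusion categories \cite{Naidu07}, \cite{Uribe17}. It is the finite counterpart of the categorical torus \cite{Ganter18} of a hyperbolic form, which governs T-duality \cite{NikolausWaldorf20}, and a finite T-duality also underlies \cite{JohnsonFreyd19}. We will see that the subgroups
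$$3^{2+3+2+2}\!:\!GL_2(3)\subset\Th\qquad\text{and}\qquad2^{3+8}\!:\!L_3(2)\subset\Ru$$
both admit such a dual extension, and that the resulting classes survive the transfer to the simple groups. For $\Th$, the class is non-trivial on the elements of $3A$ and $3C$ and trivial on those of $3B$, which is the pattern of the multipliers in \cite{HarveyRayhaun16}.

The upper bounds follow the general strategy of \cite{JFT19}, combining the spectral sequence of a local subgroup with information about fusion. We quote standard facts about the two groups, listed at the start of Sections \ref{sec:Th} and \ref{sec:Ru}, and a few results of \cite{JFT19}. All other calculations are done by hand.

\section{Background on cohomology in degree four}
\subsection{Restriction and transfer}\label{sec:small}
We write $H^n(G)$ for integral cohomology, $\beta$ for the Bockstein from $H^n(G;\FF_p)$ to $H^{n+1}(G)$, and $\bar\beta$ for its reduction modulo $p$. If $P\subset G$ has index prime to $p$, then restriction to $P$ is injective on $p$-parts. By the double coset formula, the restriction of a transfer $\cor_P^G\omega$ to a subgroup $X$ is a sum over the $X$-orbits in $G/P$. Each orbit contributes the transfer, from its stabiliser to $X$, of a conjugate of $\omega$; see \cite[III.9]{Brown82}.

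Let $A$ be an elementary abelian $p$-group. Then $H^2(A)=A^*$ and $H^3(A)\cong\Lambda^2A^*$. If $p$ is odd, then
$$H^4(A)=S^2A^*\oplus\beta\Lambda^3A^*,$$
and we speak of the {\em quadratic} and the {\em trilinear} part of a class. Restriction to the subgroups of order $p$ evaluates the quadratic part. If $p=2$, restriction to the subgroups of order $2$ identifies $H^4(A)$ with the polynomial functions $A\to\FF_2$ of degree at most $3$ that vanish at $0$. Compare \cite[Lemma 3.1]{JFT19}. For any $p$, transfers to $A$ from proper subgroups vanish in positive degrees.

The group $H^4(\ZZ/n)\cong\ZZ/n$ is generated by the square $u^2$ of a faithful character. Restriction to a subgroup is the reduction map, and inflation to $\ZZ/2n$ is multiplication by $4$. The group $H^4(Q_8)\cong\ZZ/8$ restricts onto $H^4$ of each cyclic subgroup, and $H^4(D_8)$ is detected on cyclic subgroups.

\begin{Lem}\label{lem:primes}
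The group $H^4(\Th)$ has no $p$-torsion for $p\geq5$, and $H^4(\Ru)$ is a $2$-group.
\end{Lem}
\begin{proof}
For $p\geq7$, the Sylow subgroups are elementary abelian of rank at most $2$ and there are fewer than $(p-1)/2$ classes of elements of order $p$, so \cite[Lemma 2.2]{JFT19} applies. Both groups contain $5^2\!:\!GL_2(5)$ with index prime to $5$. The centre of $GL_2(5)$ has no fixed points on $H^k(5^2)$ for $2\leq k\leq4$, and $H^4(GL_2(5))$ has no $5$-torsion. Finally, $\Ru$ has the same $3$-fusion system as $J_4$ \cite{RuizViruel04}, and $H^4(J_4)=0$ \cite{JFT19}.
\end{proof}

\subsection{Dual extensions}
Consider an extension
$$1\longrightarrow V\longrightarrow X\longrightarrow Y\longrightarrow1,$$
with $V$ an elementary abelian $p$-group, and let $e\in H^2(Y;V)$ be its class. We will use the Lyndon--Hochschild--Serre spectral sequence $E_2^{j,k}=H^j(Y;H^k(V))$, whose row $k=1$ vanishes. If a class has filtration at least $j$, an element of $E_2^{j,k}$ representing it will be called a {\em leading term}.

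\begin{Lem}\label{lem:d}
For $\nu\in E_2^{j,2}=H^j(Y;V^*)$ we have $d_3\nu=\pm\beta(e\cup\nu)$. If $V$ is central and $b,b_i\in V^*$, then
$$d_2\,\beta(b_1\cdots b_k)=\pm\sum_i(-1)^i\,b_i(e)\otimes\beta(b_1\cdots\widehat{b_i}\cdots b_k),$$
while $u=\beta b$ satisfies $d_2(u^2)=0$ and $d_3(u^2)=\pm2\,\bar\beta(b(e))\otimes u$.
\end{Lem}
\begin{proof}
With coefficients in $\FF_p$, the differential $d_2$ on the row $k=1$ is the product with $\pm e$ \cite{HochschildSerre53}. The Bockstein is a map $C^*(V;\FF_p)\to C^*(V;\ZZ)[1]$ in the derived category of $Y$-modules. It identifies $H^1(V;\FF_p)$ with $H^2(V)$, and on the bottom truncations it is the Bockstein $\FF_p\to\ZZ[1]$. This gives the formula for $d_3\nu$. The Bockstein also induces a map of spectral sequences of bidegree $(0,1)$, so the other formulas follow from the Leibniz rule.
\end{proof}

\begin{Def}
A {\em dual extension} of $X$ is a class $\nu\in H^2(Y;V^*)$ with $\beta(e\cup\nu)=0$.
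\end{Def}
By Lemma \ref{lem:d}, the dual extensions are the leading terms of the classes of filtration at least $2$ in $H^4(X)$.

\begin{Lem}\label{lem:restrict}
Let $\omega\in H^4(X)$ have leading term $\nu\in H^2(Y;V^*)$.
\begin{enumerate}[(i)]
\item Let $p$ be odd, and let $V\times Y_0\subset X$ be elementary abelian. Then the components of $\omega|_{V\times Y_0}$ in $\Lambda^2Y_0^*\otimes V^*$ and in $Y_0^*\otimes V^*$ are, up to sign, the commutator map and the $p$th power map of the extension $\nu|_{Y_0}$.
\item Let $p=2$, and let $y\in X\setminus V$ have order $4$ with $y^2\in V$. Then $\omega|_{\gen y}$ is non-zero if and only if $\nu(y^2)\in H^2(\gen{yV};\FF_2)$ is non-zero.
\end{enumerate}
\end{Lem}
\begin{proof}
Leading terms are natural. In (i) the spectral sequence of the subgroup collapses. In (ii), the extension $\ZZ/2\to\ZZ/4\to\ZZ/2$ has $E_\infty^{2,2}=E_2^{2,2}$ and $E_\infty^{4,0}=0$.
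\end{proof}

\section{The Thompson group}\label{sec:Th}
Throughout this section $G=\Th$, whose Sylow $3$-subgroups have order $3^{10}$. We will use the following facts, see \cite{ATLAS85}, \cite{Wilson88}, \cite{Linton89}, and \cite{vanBeek25} for the shape of $P$.
\begin{enumerate}
\item[(T1)] There is one class of involutions, with centraliser $2^{1+8}.A_9$.
\item[(T2)] There are three classes of elements of order $3$. The centraliser of an element of $3A$ is $3\times G_2(3)$, that of an element of $3B$ has order $2^33^{10}$, and that of an element of $3C$ is $3^5\!:\!SL_2(9)$. The normaliser $3^5\!:\!SL_2(9).2$ of a subgroup of type $3C$ is maximal in $G$.
\item[(T3)] There is a subgroup $P=E\!:\!L$ with $L\cong GL_2(3)$ and $|E|=3^9$. The chief factors of $P$ inside $E$ have orders $3^2,3^3,3^2,3^2$, from the bottom up.
\end{enumerate}

\subsection{The structure of the \texorpdfstring{$3$}{3}-local subgroup}
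Let $V\subset\Phi$ be the terms of order $3^2$ and $3^5$ in the chief series, and put $A=E/\Phi$. We identify $L$ with $GL(V)$. Let $t=-1\in L$, let $Q=\{\pm1,\pm i_1,\pm i_2,\pm i_3\}$ be the normal quaternion subgroup of $L$, and let $x\in L$ have order $3$ with $xi_mx^{-1}=i_{m+1}$. An element $g\in L$ induces a permutation $m\mapsto g(m)$ of the indices, whose sign is $\det g$. Fix a symplectic form $\gen{-,-}$ on $V$. The forms
$$q_m(v,v')=\gen{i_mv,v'}$$
are symmetric and anisotropic. Together with $\gen{-,-}$, they form a basis of $V^*\otimes V^*$ on which $Q$ acts by its four linear characters. Note that a non-zero linear combination of two of the $i_m$ is invertible.

\begin{Lem}\label{lem:structure}
\begin{enumerate}[(i)]
\item We have $\Phi=V\times T$, where $T=C_E(t)$ is isomorphic to $\mathfrak{sl}(V)$ as an $L$-module. We write $\tau_m\in T$ for the element corresponding to $i_m$.
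\item We have $A\cong\{(a_1,a_2,a_3)\in V^3\mid a_1+a_2+a_3=0\}$, with $(ga)_{g(m)}=ga_m$. The commutators are
$$[a,\tau_m]=i_ma_m\qquad\text{and}\qquad[a,a']\equiv\pm\sum_m\Omega_m(a,a')\,\tau_m\mod V,$$
where $\Omega_m(a,a')=q_m(a_1,a_2')-q_m(a_2,a_1')$.
\item An element of $\Phi\setminus V$ lies in $3C$, $3A$ or $3B$ according as its component in $T$ has one, two or three non-zero coordinates. The elements of $\Phi$ in $3C$ are conjugate in $P$.
\item The group $X=O_3(C_G(\tau_1))$ is self-centralising in $G$ and is contained in $E$. We have $X=\gen{\tau_1}\times W$, where $W$ is the natural module of $SL_2(9)$. Further $W\cap\Phi=V$, and $W/V=\{a\in A\mid a_1=0\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The groups $V$ and $\Phi/V$ are central in $E$ and $E/V$. The involution $t$ inverts the chief factors of order $9$ and centralises $\Phi/V$. Hence $A$ is abelian and $\Phi=V\times T$, with $T\cong\mathfrak{sl}(V)\otimes\epsilon$ for $\epsilon=1$ or $\epsilon=\det$. The image of $T$ in the quotient $A_9$ of $C_G(t)$ is generated by three disjoint $3$-cycles. The corresponding lines in $T$ are permuted transitively by $L$, so they are the eigenlines $\gen{\tau_m}$ of $Q$. Thus $\tau_1$ commutes with an element of order $5$ and lies in $3C$.

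Let $C=C_G(\tau_1)$. The involution $t$ maps to the centre of $C/X=SL_2(9)$. It does not centralise $X$, because $3^5$ does not divide $|C_G(t)|$. So $X=\gen{\tau_1}\times W$, where $W=[X,t]$ is the natural module, and $C_G(X)=X$. Since $[E,\tau_1]\subset V$, the group $C_E(\tau_1)$ has order at least $3^7$ and is a Sylow subgroup of $C$. It therefore contains $X$, and $[-,\tau_1]\colon A\to V$ is onto, with kernel $A_1$ of order $9$. As $V$ centralises $X$, we have $W\cap\Phi=V$ and $W/V=A_1$. The element $\tau_2$ is not in $X$, so it does not centralise $W$. Hence $A_1\neq xA_1$. Both are simple $Q$-modules, so $A=A_1\oplus xA_1$, and
$$U=\Hom_Q(A,V)$$
has dimension $2$. Define $w_m\in U$ by $[a,\tau_m]=i_mw_m(a)$. Then $gw_m=\epsilon(g)w_{g(m)}$. The maps $w_1$ and $w_2$ are independent, and $\sum w_m=0$ because $1+x+x^2$ annihilates $U$. Put $a_m=w_m(a)$.

The symmetric form
$$B(a,a')=\gen{a_1,a_2'}-\gen{a_2,a_1'}$$
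is non-degenerate and $L$-invariant, and $\Omega_m(a,a')=B(i_ma,a')$. Each non-trivial linear character of $Q$ occurs once in $\Lambda^2A^*$, on the line spanned by one of the $\Omega_m$. By $x$-invariance, the commutator map $\Lambda^2A\to T$ is $c\sum\Omega_m\tau_m$ for a scalar $c$. If $c$ were zero, $E$ would normalise $X$, whereas $N_G(X)=N_G(\gen{\tau_1})$ by (T2). So $c=\pm1$, and $L$-equivariance forces $\epsilon=1$. This proves (i), (ii) and (iv).

By (ii), the map $[-,\tau]\colon A\to V$ is onto for every non-zero $\tau\in T$, so the coset $\tau V$ is a conjugacy class of $E$. The three orbits of $L$ on $T\setminus0$ are distinguished by the number of non-zero coordinates. Every element of order $3$ in $G$ commutes with an involution, so by (T1) it is conjugate into $T$. The element $\tau_1+\tau_2+\tau_3$ is fixed by $x$, so its centraliser has order divisible by $3^8$, and it lies in $3B$. The remaining orbit must lie in $3A$.
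\end{proof}

We have $A^*=V^*\otimes U$, and the element
$$\delta=w_1-w_2=w_2-w_3=w_3-w_1$$
of $U$ transforms by $\det$. The quadratic form $\Delta(a)=B(a,a)$ spans $(S^2A^*)^Q$. The $\Omega_m$ are permuted cyclically by $x$, so $\Omega_m^2=2\,\mathrm{vol}$ for a generator $\mathrm{vol}$ of $\Lambda^4A^*$ independent of $m$. For $f=B(a,-)$ we have $f\circ i_m=-\iota_a\Omega_m$, and hence
\begin{equation}\label{eq:star}
\Omega_m\wedge(f\circ i_m)=-\iota_a\mathrm{vol}\qquad\text{for all $m$.}
\end{equation}

\subsection{The dual extension}
Let $F=E/V$. It is a central extension of $A$ by $T$, and its class, being fixed by $t$, is $\pm\sum\Omega_m\otimes\tau_m$. We filter the cohomology of $F$ by means of this extension. Let $b_m$ be the basis of $T^*$ dual to the $\tau_m$, and $u_m=\beta b_m$. Taking $Q$-invariants is exact, so it commutes with all our spectral sequences.

\begin{Lem}\label{lem:F}
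\begin{enumerate}[(i)]
\item We have $H^2(F)^Q=0$, and $H^3(F)^Q$ is a free $\FF_3\gen x$-module.
\item The group $H^4(F)^Q/\gen\Delta$ has order at most $9$. It embeds, by leading terms, in the span of the $\Omega_m\otimes u_m$.
\item The $x$-invariant elements of $(E_2^{2,3})^Q$ are boundaries.
\item The classes of filtration at least $3$ in $H^5(F)^Q$ embed in $\bigoplus_mq_m\otimes S^2U\otimes u_m$. The $L$-invariants of this space have dimension $1$.
\end{enumerate}
\end{Lem}
\begin{proof}
The $Q$-invariants vanish in bidegrees $(2,0)$, $(0,2)$, $(1,2)$, $(0,3)$ and $(1,3)$. In the other bidegrees that concern us they are spanned as follows:
$$
\begin{array}{ll@{\qquad\qquad}ll}
(3,0)&\gen{-,-}\otimes S^2U&(2,2)&\Omega_m\otimes u_m\\
(4,0)&\Delta&(3,2)&q_m\otimes U\otimes U\otimes u_m\\
(5,0)&\beta\,\mathrm{vol}&(2,3)&\Omega_m\otimes\beta(b_{m+1}b_{m+2})\\
(0,4)&u_m^2,\ \ \beta(b_1b_2b_3).
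\end{array}
$$
The entry $(3,2)$ comes from the summand $A^*\otimes\bar\beta A^*$ of $H^3(A;\FF_3)$. Part (i) follows, since $S^2U$ is free over $\gen x$. Up to sign, Lemma \ref{lem:d} gives
$$d_2\,\beta(b_1b_2b_3)=\sum_m\Omega_m\otimes\beta(b_{m+1}b_{m+2}),\qquad
d_3(u_m^2)=\bar\beta\Omega_m\otimes u_m,\qquad d_3(\Omega_m\otimes u_m)=\beta\,\mathrm{vol}.$$
The first formula proves (iii). The first two show that nothing survives in bidegree $(0,4)$, and together with the third they prove (ii). Since $\bar\beta\Omega_m$ spans $q_m\otimes\Lambda^2U$ and $\beta\,\mathrm{vol}$ is a boundary, we also obtain the embedding in (iv). An element $g\in L$ sends $q_m\otimes u_m$ to $\det(g)\,q_{g(m)}\otimes u_{g(m)}$. So an invariant element is determined by its third component, which has to change sign when $w_1$ and $w_2$ are exchanged. This component is a multiple of $w_1^2-w_2^2$.
\end{proof}

Let $e\in H^2(F;V)$ be the class of $E$, and put $D=H^2(F;V^*)^Q$. For $\lambda\in U$ define $\ell_\lambda\in H^1(F;V^*)^Q$ by $\ell_\lambda(a)=\gen{\lambda a,-}$. The part of $H^2(F;\FF_3)$ inverted by $t$ is an extension of the kernel of $d_2\colon A^*\otimes T^*\to\Lambda^3A^*$ by $\bar\beta A^*$. The $Q$-invariant elements of $A^*\otimes T^*\otimes V^*$ are the pairings
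$$(a,\tau_m)\longmapsto q_m(\lambda_ma,-),\qquad(\lambda_1,\lambda_2,\lambda_3)\in U^3.$$
By \eqref{eq:star}, such a pairing is killed by $d_2$ if and only if $\sum\lambda_m=0$. We obtain an exact sequence
\begin{equation}\label{eq:D}
0\longrightarrow U\longrightarrow D\longrightarrow\overline D\longrightarrow0,\qquad\overline D=\Big\{(\lambda_m)\in U^3\ \Big|\ \sum\lambda_m=0\Big\}.
\end{equation}
The first map sends $\lambda$ to $\bar\beta\ell_\lambda$, and the second records the commutator between $A$ and $T$. The sequence is $L$-equivariant if the natural actions on the two ends are twisted by $\det$. The class $\hat e=\gen{e,-}\in D$ maps to $\pm(w_1,w_2,w_3)$.

\begin{Lem}\label{lem:nu}
We have $\beta(e\cup\bar\beta\ell_\delta)\neq0$, and there is an $L$-invariant dual extension $\nu\in D$ with image $(\delta,\delta,\delta)$ in $\overline D$.
\end{Lem}
\begin{proof}
The class $e$ vanishes on $T$, and its leading term is the commutator $(a,\tau_m)\mapsto i_mw_m(a)$. So the $L$-invariant class $\beta(e\cup\bar\beta\ell_\delta)$ has filtration at least $3$ and leading term
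$$\pm\sum_mq_m\otimes w_m\delta\otimes u_m\neq0.$$
It therefore spans the line of Lemma \ref{lem:F}(iv).

The triple $(\delta,\delta,\delta)$ is $L$-invariant, and it is the norm under $\gen x$ of $(-w_1,w_1,0)$. Lifting the latter to $D$, taking the norm and averaging over $L/SL(V)$, we find an $L$-invariant lift $\nu_0$ of $(\delta,\delta,\delta)$. Both $e$ and $\nu_0$ have filtration $1$, so $\beta(e\cup\nu_0)$ has an $L$-invariant leading term in $E_2^{2,3}$. By Lemma \ref{lem:F}(iii), its filtration is in fact at least $3$. Hence it is a multiple of $\beta(e\cup\bar\beta\ell_\delta)$, and we obtain $\nu$ by subtracting a multiple of $\bar\beta\ell_\delta$ from $\nu_0$.
\end{proof}

\begin{Lem}\label{lem:P}
The group $H^4(E)^L/\gen\Delta$ has order $3$ and is generated by a class $\omega$ with leading term $\nu$. There is an exact sequence
$$0\longrightarrow H^4(L)_{(3)}\longrightarrow H^4(P)_{(3)}\longrightarrow H^4(E)^L\longrightarrow0.$$
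\end{Lem}
\begin{proof}
Consider the $Q$-invariants in the spectral sequence of $V\to E\to F$. They vanish in bidegrees $(0,2)$, $(0,4)$ and $(1,3)$. In bidegree $(0,3)$ we have $\Lambda^2V^*$, which $d_2$ maps isomorphically onto $\gen{\hat e}\subset D$. In bidegree $(1,2)$ we have the classes $\ell_\lambda$, and $d_3\ell_\lambda\in H^4(F)$ has leading term
$$\pm\sum_mq_m\otimes(w_m\wedge\lambda)\otimes u_m.$$
This is non-zero if $\lambda\neq0$. By Lemma \ref{lem:F}, we conclude that $H^2(E)^Q=0$, that $H^3(E)^Q$ is free over $\gen x$, and that $H^4(E)^Q/\gen\Delta$ is the kernel of $d_3$ on $D/\gen{\hat e}$.

The quotient of $\overline D$ by $(w_1,w_2,w_3)$ has dimension $3$ and contains the non-zero norm $(\delta,\delta,\delta)$. So it is free over $\gen x$, and this norm spans its invariants. The $L$-invariants on the left of \eqref{eq:D} are spanned by $\bar\beta\ell_\delta$. Thus $(D/\gen{\hat e})^L$ has the basis $\nu,\bar\beta\ell_\delta$, and by Lemma \ref{lem:nu} the kernel of $d_3$ on it is spanned by $\nu$. Since $H^1(L;\FF_3)=0$, we can lift $\nu$ to an invariant class $\omega$.

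Finally, for $k>0$ we have $H^j(L;H^k(E))=H^j(L/Q;H^k(E)^Q)$. This vanishes if $k\leq2$, and also if $k=3$ and $j>0$. As $P$ splits over $E$, the exact sequence follows.
\end{proof}

\subsection{The third homology of the Thompson group}
Let $\tau=\tau_1+\tau_2$, an element of $3A$. The group $C_E(\tau)$ has order $3^7$, so it is a Sylow subgroup of $3\times G_2(3)$ and is generated by elements of order $3$. We may therefore fix an element
\begin{equation}\label{eq:y}
y\in C_E(\tau)\setminus\Phi\quad\text{of order $3$}.
\end{equation}
Its image $a\in A$ satisfies $i_1a_1+i_2a_2=0$, so $a_2=\pm i_3a_1\neq0$. In particular, $\Delta(a)=\pm q_3(a_1,a_1)$ is non-zero.

\begin{Thm}\label{thm:Th}
We have $H^4(\Th;\ZZ)\cong\ZZ/24$.
\end{Thm}
\begin{proof}
The $2$-part is $\ZZ/8$ by \cite[Section 8.2]{JFT19}. In view of Lemma \ref{lem:primes}, it remains to show that the $3$-part has order $3$.

Suppose that $\alpha\in H^4(G)_{(3)}$ restricts to a multiple $c\Delta$ on $E$. Then $\alpha$ vanishes on $\Phi$, and so on every subgroup of order $3$ in $G$. Restricting to $\gen y$ gives $c=0$. Hence $\alpha|_P$ is inflated from $L$, and restricting to $\gen x$ gives $\alpha=0$. So $H^4(G)_{(3)}$ embeds in $H^4(E)^L/\gen\Delta\cong\ZZ/3$.

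For the lower bound, extend $\omega$ to $P$. We will show that $\cor_P^G\omega$ is non-zero on the subgroup $X$ of Lemma \ref{lem:structure}. Only the fixed points of $X$ on $G/P$ contribute, so let $X'\subset P$ be a conjugate of $X$ in $G$.

Assume that $X'\not\subset E$. After conjugating in $P$, we may take $X'$ to meet $xE$. Then $X'\cap E$ has order $3^4$. The fixed spaces of $x$ on $V$, $T$ and $A$ have orders $3$, $3$ and $9$, so $X'\cap E$ maps onto $A^x=\{(v,xv,x^2v)\}$. Choose $v$ with $v'=v-xv\neq0$. On the elements of $A^x$ given by $v$ and $v'$, the form $\Omega_1$ takes the value $q_1(v',v')\neq0$. This is impossible, because $X'$ is abelian.

So $X'\subset E$. Being self-centralising, $X'$ contains $V$ and is therefore normalised by $\Phi$. Let $\tau'\in X'$ be the conjugate of $\tau_1$ with $N_G(X')=N_G(\gen{\tau'})$. The $3$-group $\Phi$ centralises $\tau'$, so $\tau'\in C_E(\Phi)=\Phi$. By Lemma \ref{lem:structure}(iii), $X'$ is conjugate to $X$ in $P$.

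It follows that $N=N_G(X)$ is transitive on the fixed points of $X$. Their number $n=[N:N\cap P]$ is prime to $3$. Since $i_2\in P$ inverts $\tau_1$, the group $C=C_G(\tau_1)$ is transitive as well. Hence, for any $C$-invariant $\sigma\in\Lambda^3X$, the trilinear parts satisfy
$$(\cor_P^G\omega)(\sigma)=n\cdot\omega(\sigma).$$
By Lemma \ref{lem:restrict}(i), for $z\in V$ and $w\in W$ the value $\omega(\tau_1\wedge z\wedge w)$ is given, up to an overall sign, by
$$b(z,w)=q_1(\delta(wV),z).$$
This pairing of $V$ with $W/V$ is perfect and invariant under $i_1\in C$. The subspace $V$ is fixed by a Sylow $3$-subgroup of $SL_2(9)$, so it is an $\FF_9$-line in $W$. The element $i_1$ acts on $V$ by a square root of $-1$ and on $W/V$ by its inverse. Therefore $b$ is balanced over $\FF_9$, and it is induced by a $C$-invariant symplectic form $\operatorname{Tr}(\kappa\det(-,-))$ on $W$, with $\kappa\in\FF_9^\times$. The bivector dual to this form is $z_1\wedge y_1+z_2\wedge y_2$, where the $z_k$ are a basis of $V$ and the $y_k$ are the dual basis of a complementary $\FF_9$-line. Its product with $\tau_1$ is a $C$-invariant element $\sigma$ with $\omega(\sigma)=\pm2\neq0$.
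\end{proof}

\begin{Cor}
Let $\alpha\in H^4(\Th;\ZZ)$ have order $3$.
\begin{enumerate}[(i)]
\item The transgression of $\alpha$ to the centraliser $3\times G_2(3)$ is the class of the exceptional triple cover of $G_2(3)$, up to sign.
\item The class $\alpha$ is neither a sum of Chern classes nor the restriction of a class on the Monster.
\item The class $\alpha$ is non-zero on the subgroups of type $3A$ and $3C$, and zero on those of type $3B$.
\end{enumerate}
\end{Cor}
\begin{proof}
On $E$, the class $\alpha$ has leading term $\pm\nu$. With $\tau$, $y$ and $a$ as in \eqref{eq:y}, and $z\in V$, Lemma \ref{lem:restrict}(i) gives
$$\alpha(\tau\wedge y\wedge z)=\pm\gen{(i_1+i_2)(a_1-a_2),z},$$
which is non-zero for suitable $z$. Since $H_2(3\times G_2(3))\cong\ZZ/3$, this proves (i). Chern classes have no trilinear part. The centraliser of $\tau$ in the Monster contains $G_2(3)$, which is not a subgroup of $\mathit{Suz}$, so this centraliser is $3.\mathit{Fi}_{24}'$ or $3\times\Th$ \cite{ATLAS85}. In both cases its Schur multiplier is trivial. So $\tau\wedge y\wedge z$ vanishes in the homology of the Monster, proving (ii).

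The quadratic part of $\alpha|_T$ is $L$-invariant, hence a multiple of $\sum u_m^2$. So either (iii) holds or $\alpha$ vanishes on all subgroups of order $3$. Assume the latter, and let $\widehat E$ be the extension of $F$ with class $\nu$. By Lemma \ref{lem:restrict}(i), if an element of $E$ has order $3$, then so do the elements of $\widehat E$ over the same non-trivial element of $F$. The group $\widehat E$ has class $3$, and the preimage of $T$ in it is elementary abelian. So it satisfies
$$(gh)^3=g^3h^3[h,g,g][h,g,h]^{-1},$$
and cubes depend only on images in $A$. Write $a=a'+a''$, with $a'=(0,a_2,-a_2)$ and $a''=(a_1,0,-a_1)$. These two elements have lifts of order $3$ in $W$ and $xWx^{-1}$. Hence the cube of an element of $\widehat E$ over $a$ is
$$\pm\gen{\theta\,\delta(a'-a''),-},\qquad\theta=\sum_mq_m(a_1,a_2)\,i_m.$$
As $a_2=\pm i_3a_1$, the element $\theta$ has exactly two non-zero coordinates and is invertible, and $\delta(a'-a'')=-a_1-a_2\neq0$. So this cube is non-trivial, although $y$ has order $3$. This contradiction proves (iii).
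\end{proof}

\section{The Rudvalis group}\label{sec:Ru}
From now on $G=\Ru$. We will use the following facts, see \cite{ATLAS85} and \cite{Wilson84}.
\begin{enumerate}
\item[(R1)] There are two classes of involutions. The centraliser of an element of $2A$ has order $2^{14}\cdot15$, and $G$ contains a subgroup $2^6$ all of whose involutions are in $2A$. The elements of $2B$ are not squares, and they lift to elements of order $4$ in $2.\Ru$. There is a four-group all of whose involutions are in $2B$.
\item[(R2)] The classes of elements of order $4$ are $4A$, $4B$, $4C$ and $4D$, with centralisers of orders $2^9\cdot15$, $2^8\cdot15$, $2^{10}$ and $2^9$. Elements of order $3$ have centralisers of order $2^4\cdot135$.
\item[(R3)] There is a subgroup $P=E\!:\!L$ of odd index, with $L\cong L_3(2)$ and $E$ special of shape $2^{3+8}$.
\item[(R4)] There is a character $\chi$ of degree $378$ with $\chi(2A)=-6$ and $\chi(2B)=14$.
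\end{enumerate}
Let $V=Z(E)$, $M=E/V$ and $Y=P/V=M\!:\!L$. An element of order $7$ does not centralise any element of $2A$, so we may identify $L$ with $GL(V)$. If the composition factors of $M$ all had dimension $1$ or $3$, an element of order $3$ would centralise a subgroup of order $2^5$ in $E$. So $M$ is the Steinberg module $\mathfrak{sl}(V)$, which is simple, self-dual and projective.

\subsection{The Steinberg module}
Write $X^3+\sigma_2(A)X+\sigma_3(A)$ for the characteristic polynomial of $A\in M$. The non-zero orbits of $L$ on $M$ are as follows.
$$
\begin{array}{l|cccccc}
\text{type}&\text{rank one}&\text{regular nilpotent}&\text{idempotent}&\text{Jordan}&\text{order }3&\text{order }7\\\hline
\text{size}&21&42&28&84&56&24\\
(\sigma_2,\sigma_3)&(0,0)&(0,0)&(1,0)&(1,0)&(0,1)&(1,1)
\end{array}
$$
Let $E_{jk}$ be the matrix units, $s=1+E_{13}\in L$ and $h=\operatorname{diag}(1,0,1)\in M$. The stabiliser $S\cong S_3$ of $h$ contains $s$, and $V$ is the sum of a trivial and a projective $S$-module. The space
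$$M^s=(1+s)M=\gen{E_{12},E_{13},E_{23},h}$$
contains matrices of each of the first four types.

The groups $H^1(L;V)$ and $H^2(L;V)$ have order $2$, and likewise for $V^*$ \cite{Bell78}. The non-zero class in $H^1$ describes the transitive affine action of $L$ on eight points, so it is non-zero on $\gen s$. The non-zero class in $H^2$ describes the subgroup $2^3\cdot L_3(2)$ of odd index in $G_2(3)$, which has elements of order $8$. It is therefore non-zero on a cyclic subgroup of order $4$, since the split extension of $\ZZ/4$ by $V$ has exponent $4$.

\begin{Lem}\label{lem:St}
We have $S^2M^*\cong M^*\oplus\Lambda^2M^*$ and $\Lambda^2M^*\cong\FF_2[L/S]$, and $S^3M^*$ is projective. The invariant functions on $M$ of degree at most $3$ that vanish at $0$ are spanned by $\sigma_2$ and $\sigma_3$. An invariant element of $S^4M^*$ is determined by the function it defines.
\end{Lem}
\begin{proof}
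A Sylow subgroup $D_8$ of $L$ permutes a basis of $M^*$ freely. It then permutes the cubic monomials freely, so $S^3M^*$ is projective. The squares in $S^2M^*$ form a projective summand, with quotient $\Lambda^2M^*$. Thus $\Lambda^2M^*$ is a trivial source module. Such modules are determined by the Brauer characters of their Brauer quotients \cite[5.5]{Benson91}. Both $\Lambda^2M^*$ and $\FF_2[L/S]$ have the Brauer character values $28,1,0$ on elements of order $1,3,7$. For both, the Brauer quotient has dimension $4$ at $\gen s$, whose normaliser is a $2$-group, and vanishes at larger $2$-subgroups. So they are isomorphic.

Now $(\Lambda^2M^*)^L$ has dimension $1$, and so does $(M^*\otimes\Lambda^2M^*)^L\cong M^S=\gen h$. Since $3$ is odd, $\Lambda^3M^*$ is a summand of $M^*\otimes\Lambda^2M^*$. Functions are filtered by degree, with quotients $\Lambda^kM^*$. It follows that $\sigma_2$ and $\sigma_3$ span the invariant functions in question, and that $\Lambda^3M^*$ has a non-zero invariant. The quartic polynomials defining the zero function form a space of dimension $330-162=168$. It is the image of $M^*\otimes\Lambda^2M^*$ under $f\otimes(f'\wedge f'')\mapsto ff'f''(f'+f'')$. This map kills $\Lambda^3M^*$, so the image is isomorphic to the complementary summand, which has no invariants.
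\end{proof}

\subsection{The structure of the \texorpdfstring{$2$}{2}-local subgroup}
Let $e\in H^2(Y;V)$ be the class of $P$. We also write $e\colon M\to V$ for its restriction to $M$, the squaring map. Twisting $e$ by the automorphism $(A,g)\mapsto(A^t,(g^t)^{-1})$ of $Y$, we obtain a class
$$\nu\in H^2(Y;V^*),\qquad\nu(A)=e(A^t)^t.$$
Both $e$ and $\nu$ vanish on $L$.

\begin{Lem}\label{lem:square}
The non-zero zeros of $e$ are the matrices of rank one and those of order $7$. Each coset of $V$ in $E\setminus V$ is a conjugacy class of $E$. We have
$$\nu(A)(e(A))=\sigma_2(A)+\sigma_3(A).$$
\end{Lem}
\begin{proof}
By Lemma \ref{lem:St}, there is only one non-zero equivariant map $\Lambda^2M\to V$. The map
$$(A,B)\longmapsto\sum_{v\in V}\det(v,Av,Bv)\,v$$
is equivariant and sends $(E_{12},E_{23})$ to $(1,0,0)$, so it is the commutator. The seven quadratic forms $f\circ e$, with $0\neq f\in V^*$, have a common Gauss sum $\Gamma\in\{0,\pm16,\pm32,\pm64,\pm128\}$, and $e$ has $32+7\Gamma/8$ zeros. The zeros form a union of orbits. They include the matrices of order $7$, whose stabilisers fix no non-zero vector. Comparing with the table leaves three possibilities,
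$$46=25+21,\qquad88=25+21+42,\qquad144=25+21+42+56.$$
In the last two, $e$ would vanish on the span of $E_{12}$ and $E_{23}$, whose commutator is non-zero. So $e$ has the stated zeros, and $\Gamma=16$. Hence each $f\circ e$ is non-degenerate, which means that $[A,-]\colon M\to V$ is onto for $A\neq0$.

It remains to evaluate $\nu(A)(e(A))$ on the other four orbits. Both $e(A)$ and $\nu(A)$ are then non-zero and fixed by the stabiliser of $A$. For $A$ regular nilpotent, the stabiliser contains $1+A$, and the pairing is $0$. For $A$ idempotent or of order $3$, it contains an element of order $3$, and the pairing is $1$. For the symmetric matrix $A=E_{12}+E_{21}$, of Jordan type, we have $e(A)=[E_{12},E_{21}]=(1,1,1)$, and the pairing is $1$.
\end{proof}

\begin{Lem}\label{lem:classes}
The elements of $E$ over matrices of order $7$ lie in $2B$, and all other involutions of $P$ lie in $2A$. The elements of $E$ over idempotents, matrices of order $3$, regular nilpotents and matrices of Jordan type lie in $4A$, $4B$, $4C$ and $4D$, respectively. Each element of $4B$ commutes with an element of $2B$.
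\end{Lem}
\begin{proof}
The involutions of $V$ are central in Sylow subgroups, so they lie in $2A$. An involution over a matrix of order $7$ commutes with an element of order $7$, so it lies in $2B$. If $B=(1+s)A$, then an element of $P$ over $As$ has its square over $B$. So the involutions over matrices of rank one are squares. Since $M$ is free over $\gen s$, an involution outside $E$ is conjugate into the coset $Vs$. As $H^1(L;V)\to H^1(\gen s;V)$ is onto, it then lies in a complement to $V$ in $V\!:\!L$, and is again a square.

For the four types of elements of order $4$, in the order stated, the centralisers in $P$ have orders $2^9\cdot3$, $2^8\cdot3$, $2^{10}$ and $2^9$. So the first type lies in $4A$ and the third in $4C$. By (R1) and (R2), an involution $z\in V$ has $32$ square roots in $4A$ and $64$ in $4B$. It has $32$ square roots of the first type and $64$ of the second. Hence the second type lies in $4B$, and the fourth in $4C$ or $4D$.

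For $y\in E\setminus V$, the character $\chi$ is constant on $yV$. So $\chi(y)$ is the trace of $yV\in M$ on the $V$-fixed subspace of the representation. This subspace is a sum of real characters of $M$, with trivial determinant. Let $2k(A)$ be the multiplicity of the eigenvalue $-1$ of $A$ on it. Then $k$ modulo $2$ is the invariant quadratic form given by the second Stiefel--Whitney class, so it is $0$ or $\sigma_2$. By (R4), the values of $k$ at matrices of rank one and of order $7$ differ by $5$, so it is $\sigma_2$. Hence $\chi$ separates the third type from the fourth.

Finally, identify $V$ with $\FF_8$. The maps $v\mapsto av^2$ with $a\neq0$ have order $3$ and span an $\FF_8^\times$-module isomorphic to $V^*$. A map $v\mapsto cv$, with $c\neq0$ of trace zero, has order $7$ and is fixed by $\FF_8^\times$. The commutator with it is an equivariant map $V^*\to V$, and thus zero.
\end{proof}

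\subsection{The upper bound}
A function on $2^6$ that vanishes at $0$ and nowhere else has degree $6$. By (R1), every $\alpha\in H^4(G)$ therefore vanishes on the involutions in $2A$. Its restriction to a cyclic group $\gen y$ of order $4$ is then $2\varphi_\alpha(y)u^2$, with $\varphi_\alpha(y)\in\FF_2$. Let
$$K=\{\alpha\in H^4(G)\mid\varphi_\alpha=0\}.$$

\begin{Lem}\label{lem:K}
If $\alpha\in K$, then $\alpha|_P$ is inflated from a class in $H^4(Y)$ that vanishes on $L$. Such a class is determined, up to the kernel of inflation, by its restriction to $M$. In particular, $K$ is elementary abelian of order at most $4$.
\end{Lem}
\begin{proof}
We use the spectral sequence of $V\to P\to Y$. The class $\alpha$ vanishes on $V$, so it has a leading term in $H^1(Y;\Lambda^2V^*)=H^1(L;\Lambda^2V^*)$. Let $V_0\subset V$ be the free $\gen s$-module spanned by the first and third basis vectors. The restriction map to $H^1(\gen s;\Lambda^2V_0^*)$ is injective. But $\alpha$ vanishes on $V_0\!:\!\gen s\cong D_8$, since it vanishes on the cyclic subgroups. So this leading term is zero.

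Next, $\alpha$ has a leading term in $H^2(Y;V^*)$. By Lemma \ref{lem:St}, $H^2(M;V^*)^L$ has order $2$, and $H^1(L;M^*\otimes V^*)=0$. So $H^2(Y;V^*)$ is spanned by $\nu$ and the non-zero class $\mu\in H^2(L;V^*)$. By Lemmas \ref{lem:restrict}(ii) and \ref{lem:square}, the leading terms $\nu$ and $\nu+\mu$ would make $\alpha$ non-zero on $4B$.

Suppose that the leading term is $\mu$. On $V\!:\!L$, the class $\alpha$ is then the sum of $\beta(v\cup\mu)$ and a class inflated from $L$, where $v\in H^1(V\!:\!L;V)$ is the tautological class. Let $R\subset L$ be cyclic of order $4$. Since $\mu|_R\neq0$, Tate duality provides $\zeta\in H^1(R;V)$ with $\beta(\zeta\cup\mu)\neq0$. Then $\alpha$ takes different values on $R$ and on the complement to $V$ in $V\!:\!R$ defined by $\zeta$. This contradicts $\varphi_\alpha=0$. So $\alpha|_P$ is inflated from $Y$. It vanishes on $L$, because it vanishes on the cyclic subgroups of a Sylow subgroup $D_8$.

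As $H^2(L;M^*)=0$, the $2$-torsion classes in $H^4(Y)$ that vanish on $L$ and on $M$ embed in
$$H^1(L;\Lambda^2M^*)\cong H^1(S;\FF_2)\cong\FF_2.$$
Let $\xi\in H^1(L;V^*)$ be non-zero. The class $\beta(e\cup\xi)$ vanishes on $L$ and $M$, and it inflates to zero on $P$. Its leading term is the image of $\xi$ under the non-zero map $V^*\to\Lambda^2M^*\cong\FF_2[L/S]$. By Shapiro's lemma, we find this image by restricting $\xi$ to $S$ and projecting to the trivial summand of $V^*$. It is therefore non-zero. The last assertion now follows from Lemma \ref{lem:St}.
\end{proof}

\begin{Lem}\label{lem:upper}
Every $\alpha\in H^4(G)$ satisfies
$$\varphi_\alpha(4A)=\varphi_\alpha(4B)=\varphi_\alpha(4D)\qquad\text{and}\qquad\varphi_\alpha(4C)=0.$$
If $\varphi_\alpha\neq0$, then $2\alpha\neq0$. In particular, $H^4(G)$ has order at most $8$.
\end{Lem}
\begin{proof}
We have $2\alpha\in K$. So $2\alpha|_P$ is inflated from a class on $Y$, which restricts to a function $f\in\gen{\sigma_2,\sigma_3}$ on $M$. Let $B=(1+s)A$ satisfy $e(B)\neq0$, and let $y\in P$ lie over $As$. Then $y$ has order $8$, its image in $Y$ has order $4$, and $y^2$ lies over $B$. By Section \ref{sec:small}, $2\alpha$ restricts to $4f(B)u^2$ on $\gen y$. Hence
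$$\varphi_\alpha(y^2)=f(B).$$
Here $B$ may be regular nilpotent, idempotent or of Jordan type. The table gives $\varphi_\alpha(4C)=0$ and $\varphi_\alpha(4A)=\varphi_\alpha(4D)$. We also see that $2\alpha\neq0$ if $\varphi_\alpha(4A)\neq0$.

Let $g\in M$ have order $3$. The plane $\{0,g,g^2,g+g^2\}$ contains two matrices of order $3$ and one idempotent, and $e$ maps all three to the vector fixed by $g$. So lifts of $g$ and $g^2$ generate a quaternion group that meets both $4A$ and $4B$. It follows that $\varphi_\alpha(4A)=\varphi_\alpha(4B)$.
\end{proof}

\subsection{The dual extension}
\begin{Lem}\label{lem:dualRu}
The class $\nu$ is a dual extension of $P$.
\end{Lem}
\begin{proof}
For $j\in\FF_2$, let $\rho_j$ be the real representation of $Y$ with a basis indexed by the pairs of non-zero elements $v\in V$ and $f\in V^*$ with $f(v)=j$. The group $L$ permutes the basis, and $A\in M$ acts by the signs $(-1)^{f(Av)}$. Let $\rho_j^0$ be obtained from $\rho_j$ by letting $M$ act trivially, and put
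$$\rho=(\rho_1-\rho_1^0)-(\rho_0-\rho_0^0).$$
This virtual representation vanishes on $L$. Counting the covectors $f$ for each $v$, we find that the multiplicity of the eigenvalue $-1$ of $A$ in $\rho$ is four times the number of non-zero vectors fixed by $A$. So on $M$, the Stiefel--Whitney classes $w_1(\rho)$ and $w_2(\rho)$ vanish, and $w_4(\rho)$ defines the function $1+\det(1+A)=\sigma_2+\sigma_3$. As $H^1(L;M^*)=0$, classes of degree at most $2$ are detected on $L$ and $M$. Hence $\rho$ is spin, and $w_4(\rho)$ is the reduction of the integral class $\frac{p_1}2(\rho)$ \cite{Thomas62}. It will suffice to show that
$$d=e\cup\nu+w_4(\rho)\in H^4(Y;\FF_2)$$
is zero.

The class $d$ vanishes on $L$, and by Lemmas \ref{lem:St} and \ref{lem:square} it vanishes on $M$. Since $M^*$ and $S^3M^*$ are projective, $d$ is determined by its leading term in $H^2(L;S^2M^*)\cong H^2(S;\FF_2)\cong\FF_2$. The non-zero element of this group has non-zero restriction to $\gen s$, and that restriction is invariant under $C_L(s)$. Restricting quadratic forms to $M^s$ identifies $H^2(\gen s;S^2M^*)$ with the dual of $M^s$. The only non-zero $C_L(s)$-invariant linear form on $M^s$ takes the value $1$ at $h$. So if $d$ is non-zero, then it is non-zero on the four-group $\gen h\times\gen s$.

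Let $a,b$ be the basis of $H^1(\gen h\times\gen s;\FF_2)$ dual to $h,s$. On $\gen h\times S$, only the trivial summands of $V$ and $V^*$ have cohomology in positive degrees, so $e$ and $\nu$ may be viewed as classes with coefficients in $\FF_2$. Each is non-zero on $\gen h$ and zero on $\gen s$. Each is also zero on $\gen{hs}$, because $hs$ is conjugate to $s$ under $M$. So both equal $a^2+ab$ on the four-group.

The character of $\rho$ is $-24$ at $h$ and $0$ at $1$, $s$ and $hs$. Hence the total Stiefel--Whitney class of $\rho$ on the four-group is
$$\left(\frac{(1+a)(1+a+b)}{1+b}\right)^6=\left(1+\frac{a^2+ab}{1+b}\right)^6.$$
Its term of degree $4$ is $(a^2+ab)^2$. So $d=0$.
\end{proof}

\subsection{The third homology of the Rudvalis group}
\begin{Thm}\label{thm:Ru}
We have $H^4(\Ru;\ZZ)\cong\ZZ/2\times\ZZ/4$. The first factor is generated by the Chern class $c_2(\chi)$, and the second by the transfer of a class on $P$ with leading term $\nu$.
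\end{Thm}
\begin{proof}
By Lemma \ref{lem:dualRu}, there is $\omega\in H^4(P)$ with leading term $\nu$. Its restriction to $V\!:\!L$ is inflated from $L$, and we normalise $\omega$ so that this restriction is zero. Then $\omega$ vanishes on $V$ and on the involutions outside $E$.

We claim that $\omega$ also vanishes on the involutions over matrices of rank one. These are conjugate in $P$, so $\omega$ takes a constant value $c$ on them. Let $X\subset P$ be a subgroup $2^6$ as in (R1). The non-zero elements in the image of $X\cap E$ in $M$ have rank one, so this image has order at most $4$. The image of $X$ in $L$ has order at most $4$, and it must be non-trivial, so $|X\cap V|\leq4$. All three bounds are therefore attained. The function defined by $\omega$ on $X$ is $c$ times the pull-back of the characteristic function of three points in $X/(X\cap V)\cong\FF_2^4$. The latter has degree $4$, so $c=0$. Thus $\omega$ vanishes on all involutions of $P$ that lie in $2A$.

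Let $\alpha=\cor_P^G\omega$, and let $y\in4B$. By what we have just shown, only the fixed points of $y$ on $G/P$ contribute to $\alpha|_{\gen y}$, and each contribution is $0$ or $2u^2$. A Sylow $2$-subgroup $\Sigma$ of $C_G(y)$ permutes these fixed points and preserves their contributions. So we need only sum over the fixed points $gP$ of $\Sigma$, whose number is odd. For such a point, $g^{-1}yg$ commutes with an element of $P$ in the class $2B$, by Lemma \ref{lem:classes}. That element lies over a matrix of order $7$, whose stabiliser in $L$ has odd order. Hence $g^{-1}yg$ lies in $E$, and so it lies over a matrix of order $3$. By Lemmas \ref{lem:restrict}(ii) and \ref{lem:square}, the contribution of $gP$ is $2u^2$. Therefore $\varphi_\alpha(4B)=1$. By Lemmas \ref{lem:K} and \ref{lem:upper}, the class $\alpha$ has order $4$.

For $y\in E$ of order $4$, we saw that $\chi(y)$ is real. So the eigenvalues $i$ and $-i$ of $y$ both have multiplicity $96$, and $c_2(\chi)$ vanishes on $\gen y$. Hence $c_2(\chi)\in K$. On an element of $2B$ the eigenvalue $-1$ has multiplicity $182$, and $\binom{182}2$ is odd. So $c_2(\chi)$ is non-zero on $2B$, whereas $2\alpha$ is zero there. Thus $c_2(\chi)$ and $\alpha$ generate a subgroup $\ZZ/2\times\ZZ/4$, which is all of $H^4(G)$ by Lemma \ref{lem:upper}.
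\end{proof}

\begin{Thm}\label{thm:2Ru}
We have $H^4(2.\Ru;\ZZ)\cong\ZZ/4\times\ZZ/8$.
\end{Thm}
\begin{proof}
The inflation $H^4(\Ru)\to H^4(2.\Ru)$ is injective, with cokernel of order dividing $4$ \cite[Lemma 2.4]{JFT19}. Let $\mathbf G$ be the simply connected group of type $E_7$. There is an embedding $2.\Ru\subset\mathbf G(\FF_5)$ identifying the two centres \cite{GriessRyba94}, \cite{KMR00}. By \cite{FriedlanderMislin84}, the group $\mathbf G(\overline\FF_5)$ has the same $2$-adic cohomology as $B\mathbf G(\mathbb C)$, compatibly with restriction to a maximal torus. In degree $4$ this is free of rank one, generated by the class $\gamma$ that restricts to the quadratic form $\frac12(v,v)$ on the coroot lattice. The Frobenius multiplies $\gamma$ by $25$, so $8\gamma$ vanishes on $\mathbf G(\FF_5)$. The centre of $\mathbf G$ is generated by the value at $-1$ of a cocharacter $v$ with $(v,v)=6$, so $\gamma$ is non-zero on it.

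The four-group in (R1) lifts to a subgroup $Q_8$ of $2.\Ru$ containing the centre. Hence $\gamma$ restricts to a generator of $H^4(Q_8)\cong\ZZ/8$, and $\gen\gamma\cong\ZZ/8$ is a direct summand of $H^4(2.\Ru)$. The complement is the kernel of restriction to $Q_8$, and it has order at most $4$. One of the classes $\alpha$ and $\alpha+c_2(\chi)$ from Theorem \ref{thm:Ru} vanishes on $2B$, and hence on the four-group. Its inflation is an element of order $4$ in this kernel.
\end{proof}

Our classes are defined by transfer from a local subgroup. One would like to see them instead as the anomalies of natural actions of $\Th$ and $\Ru$, and to compare the generator of $H^4(\Th;\ZZ)$ with the multipliers of Thompson moonshine on all conjugacy classes.

\end{document}
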